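# The Complexity of Partial-observation Stochastic Parity Games With Unknown Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In partial-observation stochastic parity games, almost-sure and positive winning are undecidable in general, and EXPTIME-complete when player 1 has finite memory. The undecidability proofs rely on exact, fixed transition probabilities. We drop the restriction on memory and let an adversary choose the probabilities at every step, subject only to a positive lower bound. For pure strategies we settle decidability in this model. For arbitrary POMDPs it is decidable, in 2EXPTIME, whether one strategy wins almost-surely (or positively) for all lower bounds. Two matching results delimit this theorem. For any single lower bound the problem is undecidable, already for probabilistic automata and even if the bound is only given approximately. With a second player it is undecidable also when all lower bounds are considered.

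## 1 Introduction

*Games on graphs.* Controller synthesis is commonly modelled by a stochastic game on a finite graph. Player 1, the controller, sees only an observation of the state. Player 2 sees everything. Without player 2 the model is a partially observable Markov decision process (POMDP), and with a single observation it is a probabilistic automaton. Parity objectives express all ω-regular specifications.

*Qualitative analysis.* The qualitative problems ask whether the objective can be met with probability 1, or with positive probability. Much of their appeal is that the answer should not depend on the exact probabilities, which are rarely known. This is true under perfect observation, and it is true for finite-memory strategies. It is false for arbitrary strategies under partial observation.

*Unknown probabilities.* We therefore make independence from the numbers part of the question. Only the possible transitions are given. At each step an adversary, called nature, chooses their probabilities, giving each at least some $\varepsilon>0$. A strategy wins *robustly* if it wins for every $\varepsilon$ and every such nature. Finite-memory winning strategies are robust, and some POMDPs can be won robustly only with infinite memory (Example 1).

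*Previous results.* Baier, Bertrand and Größer [BBG08] proved that the qualitative parity problems are undecidable, even for probabilistic automata. With finite memory they are EXPTIME-complete, for POMDPs [CCT13] and for games, by the theorem of Chatterjee, Doyen, Nain and Vardi [CDNV14]. Fijalkow, Gimbert, Horn and Oualhadj [FGHO14] tried to regain decidability by quantifying over the probabilities, kept constant in time, and showed that the value 1 problem stays undecidable. Latha et al. [LRAZK26] study POMDPs whose probabilities are chosen adversarially from polytopes, and obtain undecidability for parity objectives. Their polytopes may be single points.

*Our contributions.* All results are for pure strategies with arbitrary memory.

1. For POMDPs, robust almost-sure and robust positive winning are decidable in 2EXPTIME, and are EXPTIME-hard. If for each $\varepsilon$ some strategy wins, then a single strategy wins for all $\varepsilon$ (Theorem 1).
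2. For games both problems are undecidable. No algorithm separates the games that player 1 wins robustly from those that she loses almost-surely with fair coins (Theorem 2).
3. For every fixed $\varepsilon<1/2$ both problems are undecidable for probabilistic automata. This holds even if the positive instances are promised to tolerate a smaller $\varepsilon$ and the negative instances to fail for a larger one (Theorem 3).

*Technical contribution.* With fixed probabilities, a winning strategy is usually analysed by passing to a time after which the remaining risk is small. No such time need exist here. Take a word whose $i$-th block has length $\lceil\log_2 i\rceil$, and let the run escape through a bad state into a safe sink if it tosses heads throughout a block. At most one bad state is visited under any nature. Yet for every $\varepsilon<1/2$, nature can postpone the escape forever with positive probability, and can also trigger it after any given time.

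We therefore work directly on infinite strategies. We define a finite algebra of *patterns*, which describe limits of finite plans. We attach subharmonic functions to groups of hidden states, and choose as many groups as the strategy can keep apart. A maximum principle then shows that all groups can be kept away from bad states. The lower bounds rest on two ideas. Comparisons up to arbitrarily large factors suffice to simulate counters, provided that an opponent selects the comparison. A nature with any fixed bias can be made to act as that opponent.

*Related works.* Sources with adversarial bounded bias are due to Santha and Vazirani [SV86], and Schewe [Sch06] used them as environments for finite-state synthesis. Our iteration of patterns extends the Markov monoid of Fijalkow, Gimbert, Kelmendi and Oualhadj [FGKO15, Fij17] to observations. That monoid in turn builds on the stabilisation of Simon and Leung. Rounds with summable errors appear in [BBG08], and a randomized reduction from parity to coBüchi objectives in [CCT13]. Races between runs of heads go back to Freivalds [Fre81] and were used in [CL89, GO10]. Other decidability results for parity objectives with arbitrary strategies restrict the POMDP, for instance by requiring that the state be revealed from time to time [BFG+25, ACLS25].

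*Summary and discussion.* Table 1 summarizes the results. With finite memory, every entry would be EXPTIME-complete. So under unknown probabilities the restriction to finite memory in [CDNV14] is needed for decidability in games, but not in POMDPs. We do not close the gap between EXPTIME and 2EXPTIME, and we do not treat randomized strategies whose coins are hidden from nature.

| | Known probabilities | One lower bound | All lower bounds |
|---|---|---|---|
| POMDPs | Undecidable [BBG08] | **Undecidable** | **In 2EXPTIME, EXPTIME-hard** |
| Player 1 partial, player 2 perfect | Undecidable [BBG08] | **Undecidable** | **Undecidable** |

Table 1: Qualitative parity problems for pure strategies with arbitrary memory. New results are in bold.

## 2 POMDPs With Unknown Probabilities

This section states a finite combinatorial condition and shows that it yields a robust strategy. Section 3 proves that the condition is necessary. Section 4 gives the undecidability results.

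### 2.1 Basic definitions

*POMDPs and games.* A POMDP has a set $S$ of $n$ states, an initial state $s_0$, and a partition of $S$ into *classes* (the observations). Each class has a nonempty finite set of available actions. Each state $s$ and available action $a$ have a nonempty set $\Delta(s,a)\subseteq S$ of successors. No probabilities are given. The POMDP is *blind* if it has one class. In a *game*, player 2 also chooses an action $b$, knowing the history and $a$, and the successor set is $\Delta(s,a,b)$.

*Strategies and natures.* A *strategy* maps each sequence of classes to an available action. A *plan* is a strategy that stops after boundedly many steps, viewed as a finite tree. A *nature* maps each history, together with the chosen actions, to a distribution on the successor set. It is *$\varepsilon$-bounded* if every successor always has probability at least $\varepsilon$. It is *bounded* if this holds for some $\varepsilon>0$.

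*Objectives.* A play satisfies a *parity* objective if the least priority that it visits infinitely often is even. It satisfies a *coBüchi* objective if it visits a given set of *bad* states finitely often.

*Robust winning.* A strategy wins *almost-surely* (resp. *positively*) against a set of natures if the objective has probability 1 (resp. positive probability) under each of them, whatever player 2 does. It wins *robustly* if it does so against all bounded natures.

**Example 1.** Consider a blind POMDP with states *wait* and *done* of priority 3. The action $a$ leads from *wait* to either state and leaves *done* unchanged. The action $\#$ returns to *wait*, through priority 2 from *done* and through priority 1 from *wait*. By the Borel–Cantelli lemma, the word $a\#a^2\#a^3\#\cdots$ wins robustly almost-surely. Every ultimately periodic word loses almost-surely.

### 2.2 Reduction to coBüchi objectives

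Given a POMDP $G$ with priority function $p$, add to the state a hidden component $c$, which is an even priority or $\infty$ and is initially $\infty$. On entering a state $s$ with $p(s)$ even and $p(s)<c$, both $(s,c)$ and $(s,p(s))$ are successors. Otherwise $c$ is unchanged. The state $(s,c)$ is bad if $p(s)$ is odd and $p(s)<c$. Call the resulting POMDP $G^c$.

**Lemma 1.** *A strategy that wins almost-surely in $G$ against $\varepsilon$-bounded natures does so in $G^c$. A strategy that wins almost-surely in $G^c$ against $\varepsilon/2$-bounded natures does so in $G$ against $\varepsilon$-bounded natures.*

*Proof.* Averaging over $c$, an $\varepsilon$-bounded nature of $G^c$ induces one of $G$. Whenever an update of $c$ is possible, it has conditional probability at least $\varepsilon$. So on almost all plays with least recurring priority $2j$ we eventually have $c\le 2j$, and bad states then stop occurring.

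Conversely, take a nature of $G$ under which the strategy loses with positive probability, and let fair coins decide the updates. On a losing play there are finitely many chances to set $c$ below the least recurring priority. With positive probability none is taken, and then bad states recur. ∎

*Supports.* From now on $G$ has a coBüchi objective. A *support* is a nonempty subset of a class. For a set $\mathcal S$ of supports, the POMDP $G_{\mathcal S}$ has the states $(X,s)$ with $s\in X\in\mathcal S$, and $X$ is the observation. Under action $a$, the component $s$ moves as in $G$ to a state of some class $o$, and $X$ becomes $\Delta(X,a)\cap o$. The action is available at $X$ only if all these sets are in $\mathcal S$ or empty. We call $\mathcal S$ *admissible* if it contains $\{s_0\}$ and each of its members has an available action.

A strategy of $G_{\mathcal S}$ is a strategy of $G$. Conversely, a strategy of $G$ is a strategy of $G_{\mathcal S}$, where $\mathcal S$ is the set of supports that it reaches. In $G_{\mathcal S}$, classes and successor sets have at most $n$ elements.

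### 2.3 Patterns

Fix an admissible $\mathcal S$ and work in $G_{\mathcal S}$. An *outcome* from a class $o$ is a nonempty relation $R\subseteq o\times o'$, where $o'$ is a class. Its elements are called *edges*. A *pattern* $P$ from $o$ is a set of outcomes from $o$, together with a set $D(P)\subseteq o$ of *risky* states. Patterns are generated by the following rules. Relations are composed from left to right, and empty relations are discarded.

- *Identity.* The only outcome is the identity on $o$, and no state is risky.
- *Step.* For an available action $a$, the outcomes are the relations $\{(s,t)\in o\times o' : t\in\Delta(s,a)\}$, one for each class $o'$. The bad states are risky.
- *Composition.* Take a pattern $P$ and, for each outcome $R$, a pattern $P_R$ from its target class. The outcomes are the $RR'$ with $R'\in P_R$. A state is risky if it is in $D(P)$ or has an edge in some $R$ to a state of $D(P_R)$.
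- *Iteration.* Take a pattern $P$ and a set $C$ of its outcomes with target $o$. The other outcomes are called *exits*. Let $R=\bigcup C$, and choose $\omega\ge2$ with $R^{2\omega}=R^\omega$. A state $t$ is *recurrent* if every state of $R^*(t)$ has an $R$-path back to $t$ and has no edge in an exit. The outcomes are $R^*R'$ for each exit $R'$, and
$$R^\#=\{(s,t)\in R^\omega : t\text{ is recurrent}\}.$$
A state $s$ is risky if $R^*(s)$ meets $D(P)$.

**Lemma 2 (realization).** *For every pattern $P$ from $o$ and every $\varepsilon>0$ there is $c>0$ with the following property. For every $\eta>0$ there is a plan, with some leaves marked by outcomes of $P$, such that for every $s\in o$ and every $\varepsilon$-bounded nature:*

*(a) for each edge $(s,t)$ of an outcome $R$, the play ends in $t$ with mark $R$ with probability at least $c$;*

*(b) with probability at least $1-\eta$, the play ends in a state $t$ with a mark $R$ containing $(s,t)$ and, if $s\notin D(P)$, takes no step from a bad state.*

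*In particular, every state of $o$ has an edge in some outcome.*

*Proof.* We use induction on the rules. The identity and steps are immediate. For a composition, attach plans to the marked leaves. The constants multiply and the errors add.

For an iteration, take a plan for $P$ with constant $c$ and error $\eta'$. Repeat it as long as its mark is in $C$, at most $N$ times, where $N$ is a large multiple of $\omega$. Mark an exit $R'$ by $R^*R'$, and mark the end of the $N$-th repetition by $R^\#$. Except with probability $N\eta'$, every repetition follows an edge, and takes no step from a bad state if the initial state is not risky.

From every state, an $R$-path of length less than $n$ leads to a recurrent state or to a state with an exit edge. Edges from recurrent states belong to $R$ and lead to recurrent states. So the probability of following $N$ edges of $R$ and ending in a state that is not recurrent is at most $(1-c^n)^{\lfloor N/n\rfloor}$. Since $R^N=R^\omega$, we get (b) by choosing first $N$ and then $\eta'$.

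An edge of $R^*R'$ is followed with probability at least $c^n$. Now let $(s,t)\in R^\#$. The first $\omega$ repetitions lead to $t$ with probability at least $c^\omega$. If $N\eta'\le1/2$, then with probability at least $1/2$ the next $N-2\omega$ repetitions follow edges, and so end in some $u\in R^\omega(t)$. As $t$ is recurrent, $(u,t)\in R^j$ for some $j$. Then $(t,t)\in R^{\omega+j}$, and hence
$$(u,t)\in R^{\,j+(\omega-1)(\omega+j)}=R^{\,\omega(\omega+j-1)}=R^\omega .$$
So the last $\omega$ repetitions lead to $t$ with probability at least $c^\omega$. This gives (a) with a constant independent of $\eta$. ∎

*The pattern condition.* A pattern is *proper* if it is a composition whose first factor is a step. Consider the following condition on $G$.

> **(C)** There are an admissible $\mathcal S$ and a family $\mathcal T$ of pairs $(o,O)$, with $o$ a class of $G_{\mathcal S}$ and $O\subseteq o$, that contains every pair $(o,\emptyset)$. Moreover, each $(o,O)\in\mathcal T$ has a proper pattern $P$ from $o$ such that $O\cap D(P)=\emptyset$ and $(o',R(o))\in\mathcal T$ for every outcome $R\subseteq o\times o'$.

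**Lemma 3.** *If (C) holds, some strategy wins robustly almost-surely. Moreover, this strategy has a history after which, under every bounded nature, no bad state is visited with positive probability.*

*Proof.* The strategy plays in rounds and maintains a pair $(o,O)\in\mathcal T$, initially with $O=\emptyset$. In round $i$ it plays the plan of Lemma 2 for the pattern of $(o,O)$, with $\varepsilon=2^{-i}/n$ and $\eta=2^{-i}$. It then sets $O=R(o)$ if the mark is $R$, and $O=\emptyset$ if there is no mark. Say that the round *succeeds* if the event in (b) occurs.

Under a bounded nature, round $i$ fails with conditional probability at most $2^{-i}$ for all large $i$. So almost surely all late rounds succeed. After a successful round the state is in $O$, and a successful round started in $O$ takes no step from a bad state. This proves the first claim.

Every round has a successful play from every state, because the uniform nature is $1/n$-bounded. Under a bounded nature, each early round therefore succeeds with probability bounded away from 0. So after a successful first round, all later rounds succeed with positive probability. ∎

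## 3 Solving Robust Winning for POMDPs

### 3.1 Rigid families

*Labellings.* A *labelling* $z$ is a nonempty partial map from a class of $G_{\mathcal S}$ to $\{1,\dots,r\}$. Its *layer* $i$ is $z^{-1}(i)$, and $z$ is *full* if all $r$ layers are nonempty. Its image under an outcome $R$ is
$$(zR)(t)=\max\{z(s):(s,t)\in R,\ s\in\operatorname{dom}z\}.$$
The *images of $z$ under a pattern* are its nonempty images under the outcomes. By Lemma 2 there is at least one. Note that $z(RR')=(zR)R'$, and that labels never decrease along edges.

The $\ell$ highest labels are declared *protected*. A pattern is *clean* for $z$ if no state with a protected label is risky.

Let $\mathcal F$ be a family of labellings closed under nonempty restrictions. A pattern is *safe* for $z$ if it is clean and all images of $z$ lie in $\mathcal F$. If a safe pattern is composed with patterns that are safe for its images, the result is safe. We always continue empty images by the identity.

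A *trap* is a nonempty family $\mathcal L\subseteq\mathcal F$ such that every safe pattern for a member has an image in $\mathcal L$. A nonempty family $\mathcal K\subseteq\mathcal F$ is *rigid* if, for every $z\in\mathcal K$ and every safe pattern:

- all images of $z$ are in $\mathcal K$; and
- $(zR)(t)=z(s)$ for every outcome $R$ and every edge $(s,t)\in R$ with $s\in\operatorname{dom}z$.

**Lemma 4.** *Every trap contains a rigid family.*

*Proof.* Let $\mathcal L$ be a minimal trap, and let $z^*\in\mathcal L$ have a domain of least size. A *return* from $z$ is a safe pattern for $z$ whose images in $\mathcal L$ all equal $z^*$.

Every member has a return. Otherwise the members without one would form a trap. Indeed, suppose that such a member had a safe pattern with no image among them. Continuing by returns from the images in $\mathcal L$, and by the identity elsewhere, would give it a return. This trap omits $z^*$, which contradicts minimality.

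A *defect* of a pattern at $z$ is an edge $(s,t)$ of an outcome $R$, with $s\in\operatorname{dom}z$, such that $zR\notin\mathcal L$ or $(zR)(t)>z(s)$. Suppose that a safe pattern has a defect $(s,t)$ at $z^*$. Continue it by returns as above. Since $t$ has an edge in its continuation, we obtain a return $P$ from $z^*$ that still has a defect starting at $s$.

Iterate $P$, with $C$ the set of outcomes whose image is $z^*$. The set $C$ is nonempty because $\mathcal L$ is a trap, and $R=\bigcup C$ satisfies $z^*R=z^*$. The state $s$ is not recurrent, since it has an exit edge or an $R$-edge to a higher label. Hence $z^*R^\#$ is a proper restriction of $z^*$, possibly empty, and is not in $\mathcal L$. For an exit $R'$, the image $z^*R^*R'=z^*R'$ is not in $\mathcal L$ either. The iteration is clean, and its images are in $\mathcal F$. So it is a safe pattern with no image in $\mathcal L$, a contradiction.

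Thus no safe pattern has a defect at $z^*$. Let $\mathcal K\subseteq\mathcal L$ be the set of all images of $z^*$ under safe patterns. By composition, $\mathcal K$ is closed under safe patterns. Every labelled state of an image has a predecessor with the same label, so a defect at a member would compose to a defect at $z^*$. Hence $\mathcal K$ is rigid. ∎

### 3.2 Frames

Until the end of Lemma 10, assume that for every $\varepsilon$ some strategy wins almost-surely in $G$ against $\varepsilon$-bounded natures. By the pigeonhole principle we can fix $\mathcal S$, numbers $\varepsilon_k\to0$ and strategies $\sigma_k$, such that $\sigma_k$ wins against $\varepsilon_k$-bounded natures and reaches exactly the supports in $\mathcal S$. We work in $G_{\mathcal S}$.

*Subharmonic functions.* Fix $k$. A *node* is a sequence of classes that can occur under $\sigma_k$. A *position* is a pair $(v,s)$, where $v$ is a node and $s$ lies in its last class. The *successors* of $(v,s)$ are the positions reached in one step under $\sigma_k(v)$. Every position is reachable, so $\sigma_k$ wins from every position.

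For a bounded function $x$ on positions, let $Tx(u)$ be the least expected value of $x$ at the successor of $u$, over the distributions that give each successor at least $\varepsilon_k$. Put $\kappa=n\varepsilon_k$. For every successor $u'$ of $u$,
$$Tx(u)\le(1-\kappa)\,x(u')+\kappa\max\{x(u''):u''\text{ is a successor of }u\}.\tag{1}$$
Call $x$ *subharmonic* if $x\le Tx$. The operator $T$ is monotone, commutes with increasing affine maps, and satisfies $T(x+y)\ge Tx+Ty$. So sums, increasing affine images and bounded suprema of subharmonic functions are subharmonic.

*Models.* Let $x=(x_1,\dots,x_r)$ be a tuple of subharmonic functions, and let $z$ be a labelling of the last class of a node $v$. We say that $z$ is *positive* at $v$ if $x_{z(s)}(v,s)>0$ for all $s\in\operatorname{dom}z$. It is *$\delta$-positive* if these values are at least $\delta$.

The tuple $x$ is a *$\delta$-model* of a set $\mathcal L$ of full labellings if:

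- **(M1)** some member is $\delta$-positive at some node;
- **(M2)** whenever a member $z$ is positive at $v$, no protected state of $z$ is bad, and for each $s\in\operatorname{dom}z$ we have $x_{z(s)}\le1$ at all successors of $(v,s)$.

By subharmonicity, the values of a positive member at $v$ itself are then also at most 1. When $\mathcal L$ is a rigid family $\mathcal K\subseteq\mathcal F$, a $\delta$-model of the pair $(\mathcal F,\mathcal K)$ must also satisfy:

- **(M3)** every labelling that is positive at some node belongs to $\mathcal F$.

A *frame* is a tuple $(r,\ell,\mathcal F,\mathcal K)$, where $\mathcal K\subseteq\mathcal F$ is a rigid family of full labellings, with the following property. For some $\delta>0$ and infinitely many $k$, the pair $(\mathcal F,\mathcal K)$ has a $\delta$-model in which every member of $\mathcal K$ is $\delta$-positive at some node. Fullness implies $r\le n$.

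**Lemma 5 (normalization).** *Suppose that, for some $\delta>0$ and infinitely many $k$, a set $\mathcal L$ of full labellings has a $\delta$-model such that:*

**(T)** *every clean pattern for a member has an image that is in $\mathcal L$ or is nowhere positive.*

*Then there is a frame $(r,\ell,\mathcal F,\mathcal K)$ with $\mathcal K\subseteq\mathcal L$.*

*Proof.* Let $N$ be the number of labellings and put $\delta'=\delta/(N+2)$. Let $\mathcal F_t$ be the family of labellings that are $t$-positive at some node. These families shrink as $t$ grows, so $\mathcal F_t=\mathcal F_{t+\delta'}$ for some $t$ with $0<t\le\delta-\delta'$. Call this family $\mathcal F$.

By (M1) and (T), $\mathcal L\cap\mathcal F$ is a trap. Let $\mathcal K$ be a rigid family inside it. The functions $x_i-t$ form a $\delta'$-model of $(\mathcal F,\mathcal K)$, in which every member is $\delta'$-positive somewhere. Some pair $(\mathcal F,\mathcal K)$ arises for infinitely many $k$. ∎

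### 3.3 The key lemma

Let $\mathcal D$ be a family of sets of states, and suppose that some frame has the domains of all its members in $\mathcal D$. Among such frames fix one, $(r,\ell,\mathcal F,\mathcal K)$, with $r$ maximal and then $\ell$ maximal. We will show that $\ell=r$. In this subsection, "member" and "model" refer to this frame.

The first lemma says that the layers cannot be split further.

**Lemma 6 (spreading).** *For every $\delta>0$ and all large $k$, every $\delta$-model $x$ has the following property. Let $y\le x_j$ be subharmonic. Suppose that some member $z$ is $\delta$-positive at a node $v$, and that $y(v,s)\ge\delta$ for some $s$ in its layer $j$. Then some member is positive at a node at which $y$ is positive on its whole layer $j$.*

*Proof.* Suppose that this fails for infinitely many $k$, with the same $j$. Insert a new label $*$ just above $j$, protected exactly when $j$ is, and give it the function $y$. Let $\pi$ rename $*$ to $j$. It commutes with images, and it preserves positivity because $y\le x_j$. Let $\mathcal L$ consist of the full labellings $z'$ with $\pi(z')\in\mathcal K$.

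Relabelling $s$ by $*$ in $z$ gives a $\delta$-positive labelling. It is full, since otherwise $z$ and $v$ would satisfy the conclusion. So (M1) holds, and (M2) is inherited.

To check (T), let $P$ be clean for $z'\in\mathcal L$. If $P$ is not safe for $\pi(z')$, then some image projects outside $\mathcal F$, and is nowhere positive by (M3). Otherwise take an outcome $R$ in which some state labelled $*$ has an edge. By rigidity, $\pi(z'R)\in\mathcal K$, and the label $*$ occurs in $z'R$. If $j$ occurs too, then $z'R\in\mathcal L$. If not, the layer $*$ of $z'R$ is the whole layer $j$ of $\pi(z'R)$. As the conclusion fails, $z'R$ is then nowhere positive.

Lemma 5 now gives a frame with $r+1$ labels and domains in $\mathcal D$, a contradiction. ∎

*The potential.* Let $x$ be a $\delta$-model. For a member $z$ that is positive at $v$, let $m_i(v,z)$ and $M_i(v,z)$ be the minimum and maximum of $x_i(v,\cdot)$ on layer $i$. Define
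$$g(v,z)=\max_i\,\bigl(M_i(v,z)-m_i(v,z)\bigr),\qquad \Phi(v,z)=\sum_{i=1}^r\log m_i(v,z)+\tfrac12\,g(v,z),$$
with the natural logarithm. Let $\Phi^*$ be the supremum of $\Phi$ over all such pairs.

A pair is *high* if $\Phi(v,z)\ge\Phi^*-1/2$. Put $\mu=\delta^r/6$. Since $\Phi^*\ge r\log\delta$ and $\Phi\le\log m_i+1/2$, the minima of a high pair are at least $2\mu$.

Fix a high pair, with minima $m_1,\dots,m_r$. Its *deficit* is $d=\Phi^*-\sum_i\log m_i\ge0$. For $0\le h\le\mu/4$, a member is *$h$-close* at a node if, for each $i$, the function $x_i$ is at least $m_i-h$ on its layer $i$. Put
$$\gamma_h=4d+8rh/\mu .$$
We repeatedly use that $\log$ has slope between $1$ and $1/\mu$ on $[\mu,1]$.

**Lemma 7 (zooming).** *Assume $\kappa\le\mu/(8r)$.*

*(a) If a member $z$ is $h$-close at $v$, then the step $\sigma_k(v)$ is safe for $z$. Moreover, for each $s$ in layer $i$, we have $x_i\le m_i+\gamma_h$ at all successors of $(v,s)$.*

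*(b) For $h>0$, the functions $x_i^h=(x_i-m_i+h)/(h+\gamma_h)$ form an $h/(h+\gamma_h)$-model.*

*Proof.* (a) Let $\gamma\le1$ be the largest value of $x_i-m_i$ at a successor of a state of layer $i$, over all $i$. If that value is negative, put $\gamma=0$. By (1), each such successor has $x_i\ge m_i-\lambda$, where $\lambda=2h+2\kappa\gamma\le\mu$. So every image of $z$ is positive at the corresponding child of $v$. By (M2) and (M3), the step is safe. By rigidity, its images are members and its edges preserve labels.

If $\gamma>0$, consider the child at which $\gamma$ is attained. The function $u\mapsto\log u-u/2$ increases on $(0,1]$, so the potential at that child is at least
$$\sum_i\log(m_i-\lambda)+\gamma/2\ \ge\ \Phi^*-d-r\lambda/\mu+\gamma/2 .$$
Therefore
$$\gamma/2\le d+r\lambda/\mu\le d+2rh/\mu+\gamma/4,$$
which gives $\gamma\le\gamma_h$.

(b) The fixed high pair gives (M1). A labelling that is positive for $x^h$ is positive for $x$, and is $h$-close if it is a member. So (M2) and (M3) follow from (a) and from the same properties of $x$. ∎

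**Lemma 8 (flatness).** *For every $\delta>0$ and all large $k$, every $\delta$-model has high pairs of arbitrarily small deficit. Thus $\Phi^*=\sup\sum_i\log m_i(v,z)$.*

*Proof.* Suppose that a high pair $(v,z)$ has $g=g(v,z)>0$ and $\Phi^*-\Phi(v,z)\le g/8$. Its deficit is at most $5g/8$. Take $h=\mu g/(8r)$. Then $\gamma_h\le28rh/\mu$, so $x^h$ is a $\delta'$-model with $\delta'=1/(1+28r/\mu)$. This number depends only on $\delta$.

Let $s$ be a state of some layer $j$ with $x_j(v,s)=m_j+g$. Apply Lemma 6 to $x^h$ and $y=x_j^h-g/(h+\gamma_h)$. We obtain a member and a node at which the minima exceed $m_i-h$ for all $i$, and exceed $m_j+g-h$ for $i=j$. Its potential is at least
$$\Phi^*-d-rh/\mu+g\ \ge\ \Phi^*+g/4,$$
which is impossible.

Hence every high pair satisfies $g\le8(\Phi^*-\Phi)$, and so $d\le5(\Phi^*-\Phi)$. ∎

So far we have not used that the strategies win. We use it now.

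**Lemma 9 (key lemma).** *All labels are protected, that is, $\ell=r$.*

*Proof.* Suppose not, and let $j$ be the highest unprotected label. Take $\delta$ as in the definition of a frame, and a $\delta$-model $x$ for a large $k$.

For a subharmonic function $y$ with values in $[0,1]$, let $X(y)$ be the tuple $x$ with $x_j$ replaced by $x_j-\frac\delta2(1-y)$. This is a $\delta/2$-model, and $\mu$ refers to $\delta/2$ below. Let $\varphi(y)$ be its value of $\Phi^*$.

By Lemma 8, $\varphi(y)$ is a supremum of sums of logarithms of minima. Hence $\varphi$ is monotone and commutes with suprema of chains. Also $\varphi(0)\le\varphi(1)+\log(1-\delta/2)<\varphi(1)$.

*Step 1: $\varphi(Ty)=\varphi(y)$.* By superadditivity, $X(Ty)\le TX(y)$ in each component. Take a high pair $(v,z)$ for $X(Ty)$, with minima $m_i$ and deficit $d<\mu$. By Lemma 7(a) with $h=0$, the step at $v$ is safe, and $X(y)_i\le X(Ty)_i\le m_i+4d$ at the successors of layer $i$. By (1), we then have $X(y)_i\ge m_i-d$ at these successors. An image of $z$ therefore shows that
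$$\varphi(y)\ge\varphi(Ty)-d-rd/\mu .$$
Let $d$ tend to 0. The reverse inequality holds by monotonicity.

*Step 2: there are subharmonic $y\le\hat y$ that agree at bad states and satisfy $\varphi(y)<\varphi(\hat y)$.* By Zorn's lemma, choose $y$ maximal among the subharmonic functions with values in $[0,1]$ and $\varphi(y)=\varphi(0)$. Step 1 and maximality give $Ty=y$.

Let $\hat y(u)$ be the infimum, over $\varepsilon_k$-bounded natures from $u$, of the expected value of the following payoff. It is $y$ at the first bad position (possibly $u$ itself), and 1 if there is none. Under each nature $y$ is a bounded submartingale, so $y\le\hat y$. At bad positions $\hat y=y\le T\hat y$, and elsewhere $\hat y=T\hat y$. So $\hat y$ is subharmonic.

Suppose that $\hat y=y$. Then $y=T\hat y$. That is, $y(u)$ is the infimum of the expected payoff at the first bad position strictly after $u$. Fix $\eta>0$, and let nature play within $\eta2^{-i}$ of this infimum until the $i$-th such visit, for $i=1,2,\dots$. For every $i$, the probability of fewer than $i$ visits is then at most $y(u)+\eta$. But $\sigma_k$ wins from $u$, so the number of visits is almost surely finite. Hence $y\equiv1$, which contradicts $\varphi(0)<\varphi(1)$.

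So $\hat y\ne y$, and maximality gives $\varphi(y)<\varphi(\hat y)$.

*Step 3: protecting $j$.* Write $x^+=X(\hat y)$ and $x^-=X(y)$. Choose $0<h\le\mu/8$ with
$$h+2rh/\mu<\varphi(\hat y)-\varphi(y).$$
Choose a high pair for $x^+$ with minima $m_i$ and deficit $d\le h$. Put $\delta'=1/(6+16r/\mu)$. By Lemma 7, both $(x^+)^h$ and $(x^+)^{2h}$ are $\delta'$-models, and $h$-close members are $\delta'$-positive for $(x^+)^{2h}$.

Suppose that a member is $h$-close at some node and has a bad state in layer $j$. At that position $x_j^-=x_j^+$. So Lemma 6 applies to $(x^+)^{2h}$ and the subharmonic function
$$(x_j^--m_j+2h)/(2h+\gamma_{2h})\ \le\ (x^+)^{2h}_j .$$
It gives a member and a node at which $x_i^->m_i-2h$ on every layer $i$. Then $\varphi(y)\ge\varphi(\hat y)-d-2rh/\mu$, which contradicts the choice of $h$.

Thus $(x^+)^h$ is a $\delta'$-model of $\mathcal K$ even when $j$ is protected. It satisfies (T), by rigidity and (M3). This holds for infinitely many $k$, so Lemma 5 gives a frame with $r$ labels, $\ell+1$ of them protected, and domains in $\mathcal D$. This contradicts the maximality of $\ell$. ∎

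### 3.4 Solution of the robust winning problems

**Lemma 10.** *If for every $\varepsilon$ some strategy wins the coBüchi objective almost-surely against $\varepsilon$-bounded natures, then (C) holds.*

*Proof.* Call a set of states *tenable* if it is empty, or is contained in the domain of a member of a frame with all labels protected. Say that a labelling *can finish* if it has a clean pattern all of whose images have tenable domains. By composition, a labelling can finish if it has a clean pattern all of whose images can finish.

We use the following observation twice. Let $\mathcal L$ be a nonempty set of labellings that cannot finish. Then $\mathcal L$ cannot satisfy the hypotheses of Lemma 5. Otherwise, Lemmas 5 and 9 give a fully protected frame whose members have the same domains as members of $\mathcal L$. Those members of $\mathcal L$ could then finish by the identity.

First, every labelling with a single unprotected label can finish. Otherwise let $\mathcal L$ consist of those that cannot. Every class occurs at some node, so the constant function 1 is a model. Every pattern for a member has an image in $\mathcal L$, so (T) holds. This contradicts the observation.

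Next, let $(r,r,\mathcal F,\mathcal K)$ be a frame, and add an unprotected label 0 below the others. We claim that every labelling whose restriction to the old labels is in $\mathcal K$ can finish. Otherwise let $\mathcal L$ consist of those that cannot. They are full, because without label 0 the domain is tenable. Take the models in the definition of the frame, and extend them by $x_0\equiv1$. These are models of $\mathcal L$.

To check (T), take a clean pattern for a member of $\mathcal L$. If the old part of some image is nonempty and outside $\mathcal F$, that image is nowhere positive. Otherwise, by rigidity, each image has its old part in $\mathcal K$ or uses only label 0. Some image cannot finish. By the first case it does not use only label 0, so it is in $\mathcal L$. Again this contradicts the observation.

Let $\mathcal T$ consist of the pairs $(o,O)$ with $O\subseteq o$ tenable. If $O\ne\emptyset$, then $O\subseteq\operatorname{dom}z$ for a member $z$ of a fully protected frame. In a model with $\kappa<\delta$, the labelling $z$ is $\delta$-positive at some node $v$. By (1), (M2) and (M3), the step $\sigma_k(v)$ is safe for $z$. If $O=\emptyset$, take any available step, and let $z$ be empty.

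For each outcome $R$ of this step, extend $zR$ to the whole target class by label 0. The extended labelling can finish. Composing the step with these finishing patterns gives the proper pattern required by (C). ∎

*Positive winning.* Given a POMDP $G$ with a parity objective, define $G^f$ as follows. Raise all priorities by 2, and add an observable initial state $f$ of priority 1. From $f$, player 1 may move to any state that is reachable in $G$. Elsewhere her actions are pairs $(a,Z)$ with $Z\subseteq S$. Such an action sends the states of $Z$ to $f$, and acts as $a$ on the other states.

**Lemma 11.** *The following are equivalent.*

*(a) For every $\varepsilon$, some strategy wins positively in $G$ against $\varepsilon$-bounded natures.*

*(b) For every $\varepsilon$, some strategy wins almost-surely in $G^f$ against $\varepsilon$-bounded natures.*

*(c) Some strategy wins robustly positively in $G$.*

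*Proof.* Clearly (c) implies (a).

Assume (a), and fix $\varepsilon$ and a strategy $\sigma$ for it. For a reachable position $u$, let $w(u)$ be the infimum of the winning probability from $u$ over $\varepsilon$-bounded natures.

We claim that $w(u_0)>3/4$ for some $u_0$. Otherwise, nature can play so that the winning probability is at most $4/5$, and start afresh whenever its conditional value exceeds $9/10$. Each fresh start is followed by another with probability at most $8/9$, so almost surely there is a last one. By Lévy's zero–one law the play is then almost surely losing, a contradiction.

In $G^f$, move to the state of $u_0$ and follow $\sigma$ from its node. At each node $v$ use $Z=\{s:w(v,s)\le1/2\}$, and start again after each visit to $f$. If a nature reaches $f$ with probability $\rho$, then $w(u_0)\le1-\rho/2$, so $\rho<1/2$. Thus $f$ is visited finitely often almost surely. On plays that avoid $f$, the conditional winning probability stays above $1/2$, so by Lévy's law they are almost surely winning. This proves (b).

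Assume (b). By Lemmas 1 and 10, $(G^f)^c$ satisfies (C). Take the strategy and the history given by Lemma 3. By Lemma 1 this strategy wins robustly almost-surely in $G^f$. Since $f$ is always bad, the history ends in a state $s$ of $G$.

In $G$, play the actions along a fixed path to $s$. Then behave as that strategy does after the history, ignoring the sets $Z$. Under a bounded nature the path is followed with positive probability. After that, with positive probability no bad state, and hence not $f$, is visited in the simulated play. Almost all such plays satisfy the parity objective. This proves (c). ∎

**Theorem 1.** *For POMDPs with parity objectives, the existence of a robustly almost-sure winning strategy, and of a robustly positive winning strategy, can be decided in 2EXPTIME. Both problems are EXPTIME-hard. In both cases, such a strategy exists if and only if for every $\varepsilon>0$ some strategy wins against the $\varepsilon$-bounded natures.*

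*Proof.* By Lemmas 1, 3 and 10, both forms of almost-sure winning are equivalent to (C) for $G^c$. By Lemma 11, both forms of positive winning are equivalent to (C) for $(G^f)^c$. These POMDPs have polynomially many states and at most exponentially many actions.

To decide (C) for a POMDP with $n$ states, enumerate the admissible sets $\mathcal S$. For each one there are $2^{O(n^2)}$ outcomes. Hence there are doubly exponentially many patterns, and doubly exponentially many ways to apply a rule. Compute all patterns by saturation. Then compute the largest family $\mathcal T$ with the closure property in (C), and check that it contains every $(o,\emptyset)$.

Almost-sure and positive safety for POMDPs are EXPTIME-hard, and pure finite-memory strategies suffice for them [CDH10]. Such strategies win robustly, and a robust strategy wins for the given probabilities. This gives the lower bounds. ∎

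## 4 Undecidability for Games and for a Fixed Bound

In this section player 1 is blind, so her strategy is an infinite word. Every random transition has two successors and is called a *coin*.

### 4.1 Encoding computations by large ratios

*Machines.* We use machines with finitely many counters, initially 0. A transition may test inequalities $c>c'$ between counters, and then increments some counters by 1. Halting is undecidable for these machines. Indeed, a counter of a two-counter machine [Min67] is simulated by its numbers $i$ of increments and $d$ of decrements, together with a copy holding $d+1$. It is nonzero if $i>d$, and zero if $d+1>i$.

*Encodings.* A *group* is a nonempty sequence of nonempty blocks of the letter $a$. For a group $Q$, let $|Q|$ be its number of letters $a$, and $\#Q$ its number of blocks. An *encoding* is a word
$$\tau_0C_0\,\tau_1C_1\cdots\tau_{M-1}C_{M-1}\,C_M\,b^N\qquad(N\ge1),$$
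with suitable separators. Here $\tau_0,\dots,\tau_{M-1}$ is a path of transitions from the initial to the halting control state. Each $C_t$ contains two groups $L_{t,c}$ and $U_{t,c}$ for every counter $c$.

*Checks.* A *check*, written $X\prec Y$, is a pair of positive integers read from the encoding. The checks are the following.

1. $|L_{0,c}|\prec|U_{0,c'}|$ for all $c,c'$.
2. If $\tau_t$ does not increment $c$: $|L_{t+1,c}|\prec|L_{t,c}|$ and $|U_{t,c}|\prec|U_{t+1,c}|$.
3. If $\tau_t$ increments $c$: $\#L_{t+1,c}\prec|L_{t,c}|$ and $|U_{t,c}|\prec\#U_{t+1,c}$. Also $X\prec N$ for each block length $X$ of $L_{t+1,c}$, and $N\prec Y$ for each block length $Y$ of $U_{t+1,c}$.
4. If $\tau_t$ tests $c>c'$: $|U_{t,c'}|\prec|L_{t,c}|$.

Each check concerns two factors of the word. We require one *marker* for each check, naming its kind, just before the first of its factors. Encodings form a regular language. Starting from a marker, a finite automaton that remembers the last two transitions can recognize the letters counted in $X$, or those counted in $Y$.

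**Lemma 12.** *If the machine halts, then for every $K$ some encoding satisfies $Y\ge KX$ for all its checks. Otherwise every encoding has a check with $X\ge Y$.*

*Proof.* Let $c_t$ be the number of increments of $c$ before $\tau_t$.

Suppose that $X<Y$ for all checks, and put $B=\max_c|L_{0,c}|$. By induction, checks 1–3 give
$$|L_{t,c}|\le BN^{c_t}\le|U_{t,c}| .$$
Check 4 then gives $c'_t<c_t$ for every test. So the transitions form a halting run.

Conversely, take a halting run of length $M$. Put $B=K^{2M+1}$, $N=K^{4M+3}$ and $e=1+t+c_t\le2M+1$. Choose the groups so that
$$|L_{t,c}|=BN^{c_t}K^{-e},\qquad|U_{t,c}|=BN^{c_t}K^{e}.$$
After an increment, let $L_{t+1,c}$ have $|L_{t,c}|/K$ blocks of length $N/K$, and let $U_{t+1,c}$ have $K|U_{t,c}|$ blocks of length $KN$. Checks 1–3 have ratio at least $K$. Check 4 has ratio at least $NK^{-4M-2}=K$. ∎

### 4.2 Games

*Construction.* Player 1 writes a sequence of *rounds*, each a sequence of *attempts*. Special letters end attempts and rounds. A round starts *open*, and may become *won* or *lost*.

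While the round is open, player 2 answers yes or no at each marker of an attempt, until he says yes. His yes selects the check $X\prec Y$ of that marker. A coin then chooses one of the two numbers, and a coin is tossed at each letter counted in that number. The chosen side *survives* if all these tosses are heads. At the end of the attempt:

- the round is lost if the attempt is not an encoding, or if side $Y$ survived;
- otherwise it is won if side $X$ survived, or if no check was selected;
- otherwise it stays open.

At the end of a round, the play visits priority 2 if the round is won, and priority 1 if not. All other states have priority 3.

**Theorem 2.** *If the machine halts, player 1 wins this game robustly almost-surely. Otherwise, against each of her strategies, player 2 wins almost-surely when all coins are fair. Hence almost-sure and positive winning are undecidable for games, both robustly and for any fixed bound $\varepsilon\le1/2$.*

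*Proof.* Suppose that the machine halts, and let $\varepsilon,\eta\le1/2$. Choose $K$ with $(1-\varepsilon)^K\le\eta\varepsilon^2$, and an encoding $w$ as in Lemma 12. Under an $\varepsilon$-bounded nature, a selected check wins the round with probability at least $\varepsilon^{X+1}\ge\varepsilon^{2X}$. It loses the round with probability at most
$$(1-\varepsilon)^{KX}\le\eta\,\varepsilon^{2X}.$$
So every attempt $w$ in an open round wins with probability at least $\varepsilon^{|w|+1}$, and loses with at most $\eta$ times its probability of winning. A round made of enough copies of $w$ is therefore won with probability at least $1-2\eta$. In round $i$ use $\varepsilon=\eta=2^{-i}$. Under every bounded nature, almost surely all late rounds are won.

Suppose that the machine does not halt. Player 2 knows the word of player 1, and in each encoding he selects a check with $X\ge Y$. With fair coins, every attempt loses at least as often as it wins. So every round is won with conditional probability at most $1/2$. If there are infinitely many rounds, priority 1 recurs almost surely. Otherwise only priority 3 recurs. ∎

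### 4.3 A fixed bound

Fix rationals $0<\varepsilon_1\le\varepsilon_2<1/2$, and put $q=1-\varepsilon_2$. Choose an integer $\gamma\ge1$, and then an integer $m\ge2$, such that
$$(1-\varepsilon_1)^\gamma<\varepsilon_1,\qquad\varepsilon_2^{\,m}\le q^{\gamma+m-1}.\tag{2}$$
The second choice is possible because $\varepsilon_2<q$. We now replace player 2 by nature.

*Races.* A *race* is a factor of the word that consists of a sequence of *trials*. A trial of length $L\ge1$ has two initial letters followed by $\gamma L$ further letters.

While the race is undecided, two coins at the start of each trial choose one of four tracks: *yes*, *no*, *guard* or *idle*. The tracks *yes* and *no* toss $L$ coins, and decide the race accordingly if all are heads. The track *guard* tosses $\gamma L$ coins, and loses the round if all are heads. The round is also lost if the race ends undecided.

Each marker must now be followed by $2m-1$ races, whose majority replaces the answer of player 2. The races are run only where he would have had to answer, and the checks do not count their letters. The result is a blind POMDP.

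**Theorem 3.** *If the machine halts, some word wins almost-surely against all $\varepsilon_1$-bounded natures. Otherwise every word loses almost-surely against some $\varepsilon_2$-bounded nature. Hence no algorithm separates these two cases. In particular, for every fixed rational $\varepsilon<1/2$, almost-sure and positive winning against $\varepsilon$-bounded natures are undecidable for probabilistic automata.*

*Proof.* Suppose that the machine halts. Under an $\varepsilon_1$-bounded nature, a trial of length $L$ decides the race with probability at least $\varepsilon_1^{L+2}$. It loses the round with probability at most $(1-\varepsilon_1)^{\gamma L}$. By (2), the ratio of the second number to the first tends to 0. So a race with many long trials loses the round with arbitrarily small probability.

Take $w$ as in the proof of Theorem 2, for $\varepsilon_1$ and $\eta$, and put $c=\varepsilon_1^{|w|+1}$. Insert races whose total probability of losing, in one attempt, is at most $\eta c$. The attempt then wins with probability at least $c/2$, and loses with at most $3\eta$ times its probability of winning. As before, rounds with $\eta=2^{-i}$ and enough attempts win almost-surely.

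Suppose that the machine does not halt. In each encoding, nature aims at the answers that player 2 gave in the proof of Theorem 2. It uses fair coins to choose tracks and inside checks. In a race, it gives heads probability $q$ on the desired track and on the guard, and probability $\varepsilon_2$ on the undesired track.

Consider a race with trials of lengths $L_1,L_2,\dots$. Let $w_i$ be one quarter of the probability that trial $i$ is played, given that the race is run. The undesired answer has probability $E$, and the guard loses the round with probability $F$, where
$$E=\sum_iw_i\,\varepsilon_2^{L_i},\qquad F=\sum_iw_i\,q^{\gamma L_i}.$$
The desired answer has probability $\sum_iw_i\,q^{L_i}\le1$. By (2) and Hölder's inequality,
$$E\le\sum_iw_i\,\bigl(q^{\gamma L_i}\bigr)^{1/m}\bigl(q^{L_i}\bigr)^{1-1/m}\le F^{1/m}.$$

The $2m-1$ races after a marker use independent coins, and an undesired majority needs $m$ undesired answers. So its probability is at most
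$$\binom{2m-1}{m}\max E^m\le4^m\max F,$$
where the maxima range over these races. This is at most $4^m$ times the probability of losing the round in these races.

An attempt can win only after a first undesired majority, or through the intended check. The intended check loses at least as often as it wins. Summing over the markers, every attempt wins with at most $4^m$ times its probability of losing. So every round is won with conditional probability at most $4^m/(4^m+1)$, and the play is almost surely losing. ∎

**Remark (reachability values).** Use a single round, and let the objective be to reach *won*. If the machine halts, the value against $\varepsilon_1$-bounded natures is 1. Otherwise the value against $\varepsilon_2$-bounded natures is at most $4^m/(4^m+1)$. So the value of a probabilistic automaton whose coins all range over $[\varepsilon,1-\varepsilon]$ cannot be approximated to arbitrary precision. This remains true if the algorithm may replace $\varepsilon$ by any number in $[\varepsilon_1,\varepsilon_2]$.
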